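# Half-arc-transitive graphs with prescribed vertex stabilizer and alternating automorphism group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the vertex stabilizers of finite connected half-arc-transitive graphs of every valency. Each possible stabilizer occurs in a graph whose full automorphism group is $\mathrm{Alt}(n)$, for every sufficiently large $n$. In particular, this holds for every nontrivial concentric group in valency 4. These results follow from a realization theorem for uniform tree lattices. That theorem also proves the lifting conjecture of Potočnik and Spiga for all graphs of first Betti number at least 2. We do not use the classification of finite simple groups.

## 1. Introduction

A finite simple graph is *half-arc-transitive* (HAT) if its automorphism group is transitive on vertices and on edges, but not on arcs. Its *vertex stabilizer* is the stabilizer of a vertex in the full automorphism group. A group $H=\langle a_1,\dots,a_m\rangle$ is *concentric* if $|\langle a_i,\dots,a_j\rangle|=2^{j-i+1}$ for all $i\le j$, and $a_i\mapsto a_{i+1}$ extends to an isomorphism $\langle a_1,\dots,a_{m-1}\rangle\to\langle a_2,\dots,a_m\rangle$.

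### Previous results

Marušič and Nedela [MN] proved that the vertex stabilizer of a connected 4-valent HAT graph is concentric. Following [M, X, SX], Xia, Zhang and S. Zhou [XZZ] proved the converse for *tightly* concentric groups and conjectured it in general. J.-X. Zhou [Z] proved the conjecture: every nontrivial concentric group occurs.

The proofs in [XZZ] and [Z] are specific to valency 4 and depend on the classification of finite simple groups. They remove unwanted automorphisms by passing to a regular cover, so they do not give simple automorphism groups. Xia [X] obtained automorphism group $\mathrm{Alt}(2^m)$ for the stabilizers $D_8^2\times C_2^{m-6}$, $m\ge7$. In [Z] this is recorded as the only known infinite family of 4-valent HAT graphs with quasiprimitive automorphism group.

For general graphs, Potočnik and Spiga [PS] made the following conjecture. If $\mathrm{Aut}(\Gamma)$ acts faithfully on $H_1(\Gamma;\mathbb Z)$ and $A\le \mathrm{Aut}(\Gamma)$, then $\Gamma$ has a finite regular cover whose full automorphism group is the lift of $A$. They constructed covers along which only $A$ lifts. They proved the full conjecture when $A$ is arc-transitive with strongly graph-restrictive local action, for example when $A$ is 2-arc-transitive.

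### New results

**Theorem A.** *Let $H$ be a finite group and $k\ge2$. The following are equivalent.*

*(a) $H$ is the vertex stabilizer of a connected $2k$-valent HAT graph.*

*(b) There is an isomorphism $\varphi\colon K\to K'$ between subgroups of index $k$ in $H$ such that no nontrivial normal subgroup $R$ of $H$ satisfies $R\le K$ and $\varphi(R)=R$.*

*(c) For each $\rho$ and every sufficiently large $n$, there is a connected $2k$-valent HAT graph of girth at least $\rho$ with vertex stabilizer $H$ and full automorphism group $\mathrm{Alt}(n)$. There is also one with full automorphism group $\mathrm{Sym}(n)$.*

*These conditions hold with $k=2$ for every nontrivial concentric group, and with $k=|H|$ for every nontrivial finite group.*

Theorem A extends the results of [XZZ] and [Z] to all valencies, and strengthens them in valency 4. It is a consequence of our main theorem.

**Theorem B.** *Let $T$ be a locally finite tree with all degrees at least 2 and some degree at least 3. Let $G\le\mathrm{Aut}(T)$ have finite vertex stabilizers and finitely many vertex orbits. Let $G_0\trianglelefteq G$ have finite index, and let $\rho\ge3$. For every sufficiently large $n$ there is $N\trianglelefteq G$ with $N\le G_0$ such that:*

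*(i) every nontrivial element of $N$ moves every vertex a distance at least $\rho$;*

*(ii) $G_0/N\cong\mathrm{Alt}(n)$ and $G/N\cong G/G_0\times \mathrm{Alt}(n)$;*

*(iii) the normalizer of $N$ in $\mathrm{Aut}(T)$ is $G$.*

*Thus $N\backslash T$ is a finite connected simple graph of girth at least $\rho$ with full automorphism group $G/N$.*

**Corollary C.** *Let $\Gamma$ be a finite connected graph, possibly with loops and multiple edges, of first Betti number at least 2. Suppose that $\mathrm{Aut}(\Gamma)$ acts faithfully on $H_1(\Gamma;\mathbb Z)$, and let $A\le\mathrm{Aut}(\Gamma)$. For every sufficiently large $n$ there is a connected regular cover $\tilde\Gamma\to\Gamma$ with covering group $\mathrm{Alt}(n)$ such that $\mathrm{Aut}(\tilde\Gamma)\cong A\times\mathrm{Alt}(n)$ is the lift of $A$.*

This is the Potočnik–Spiga conjecture apart from degenerate cases. For trees the conjecture is trivial. Betti number 1 must be excluded, since the reflection of a triangle with one pendant edge lifts to every connected cover.

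**Corollary D.** *Let $P=P_1*_{P_0}P_2$ be an amalgam of finite groups with $|P_1:P_0|\ge3$ and $|P_2:P_0|\ge2$. Then $P$ maps onto $\mathrm{Alt}(n)$ for every sufficiently large $n$. If no nontrivial subgroup of $P_0$ is normal in both factors, then for every sufficiently large $n$ there is a connected edge-transitive bipartite graph with vertex stabilizers $P_1,P_2$, edge stabilizer $P_0$, and full automorphism group $\mathrm{Alt}(n)$.*

To our knowledge, the first assertion was conjectured by Džambić and Jones [DJ]; see also [C2].

### Method and credit

Section 3 finds a $G$-orbit of lines in $T$ whose full symmetry group is $G$. Section 4 makes these lines the shortest cycles of a finite quotient. Sections 5 and 6 glue finite $G$-sets to obtain $\mathrm{Alt}(n)$ while keeping this property.

Gluing coset diagrams and applying Jordan's theorem is the method of Higman and Conder [C1]; see also [E, Wil]. Section 3 uses products of large powers, as in [O], and is related to the rigid line patterns of [CM]. Section 4 is in the spirit of Wise's omnipotence theorem [Wis]. No results of these papers are needed.

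## 2. Preliminaries

Until Section 7, $T$ and $G$ are as in Theorem B. The group $G$ acts on $T$ on the left. Finite $G$-sets are right $G$-sets, and their permutations are composed from left to right.

A *line* is a bi-infinite path, viewed as a subgraph. An *axis* is the line along which some hyperbolic element of $G$ translates. We write $A_L$ and $A_{(L)}$ for the setwise and pointwise stabilizers of $L$ in a group $A$. The number of edges of a finite subgraph $J$ is $|J|$. Cycles in graphs have no repeated vertices.

We use four standard facts.

* **(F1)** $G$ is finitely generated and has a free subgroup of finite index. The nontrivial elements of this subgroup are hyperbolic [S, BK].
* **(F2)** If $E\le G$ is finitely generated and $g\notin E$, then $g\notin FE$ for some finite-index $F\trianglelefteq G$. This is M. Hall's theorem [H], which passes from free groups to their finite extensions.
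* **(F3)** If every nontrivial element of $N\le \mathrm{Aut}(T)$ moves every vertex a distance at least 3, then $N\backslash T$ is a simple graph with universal cover $T$. Its automorphism group is $N_{\mathrm{Aut}(T)}(N)/N$.
* **(F4)** (Jordan) A primitive group of degree $n$ containing a $p$-cycle, for a prime $p\le n-3$, contains $\mathrm{Alt}(n)$ [Wie, Theorem 13.9].

If $G$ inverts an edge, subdivide every edge and double $\rho$. This does not change $\mathrm{Aut}(T)$, because $T$ has a vertex of degree at least 3. So **we assume that $G$ inverts no edge**.

**Lemma 2.1.** *(a) A subgroup of $\mathrm{Aut}(T)$ that fixes a vertex and is normalized by $G$ is trivial.*

*(b) Let $\mathcal L$ be a finite union of $G$-orbits of axes. Then $G$ has finitely many orbits on pairs of intersecting lines of $\mathcal L$. There are $D,\beta\ge1$ such that each edge lies on at most $D$ lines of $\mathcal L$, and distinct lines of $\mathcal L$ share at most $\beta$ edges.*

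*Proof.* (a) The fixed subtree is $G$-invariant, so every vertex is within bounded distance of it. Since $T$ has no leaves, this subtree is $T$.

(b) There are finitely many orbits of pairs $(L,v)$ with $L\in\mathcal L$ and $v\in L$. Vertex stabilizers are finite, so each vertex lies on finitely many lines of $\mathcal L$. This gives $D$ and the first assertion.

To obtain $\beta$, it remains to show that lines $L,L'\in\mathcal L$ sharing a ray $R$ are equal. Choose $h\in G$ translating along $L$ with $hR\subset R$. All the lines $h^{-i}L'$ with $i\ge0$ contain $R$, so two of them coincide. Thus $L'$ is invariant under a nontrivial power of $h$, and $L'=L$. ∎

## 3. A rigid orbit of lines

**Proposition 3.1.** *There are hyperbolic elements $w,u\in G$, with axes $L,L'$, such that:*

*(a) $G_L=\langle w\rangle$, $G_{L'}=\langle u\rangle$, and $L'\notin GL$;*

*(b) $L$ and $L'$ share an edge along which $w$ and $u$ translate in the same direction;*

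*(c) every automorphism of $T$ preserving the set of lines $GL$ belongs to $G$.*

*Proof.* Choose a hyperbolic $h\in G$ whose axis $M$ has $|G_{(M)}|$ as small as possible. Let $\tau$ be its translation length and $o$ a vertex of $M$. Let $\beta$ be the constant of Lemma 2.1 for $\mathcal M=GM$. Since $G_M\ne G$, there are generators $g_1,\dots,g_m$ of $G$ outside $G_M$. Allowing repetitions, we take $m\ge3$.

Let $t$ be a large integer and put $t_j=jt$ for $1\le j\le m$. Extend $g_j$ and $t_j$ to all $j\in\mathbb Z$ with period $m$. Define $p_j$ for $j\in\mathbb Z$, and then $w$ and $M_j$, by
$$p_1=1,\qquad p_{j+1}=p_jh^{t_j}g_j,\qquad w=p_{m+1},\qquad M_j=p_jM .$$
Then $p_{j+m}=wp_j$ and $M_j\neq M_{j+1}$.

The lines $M$ and $g_jM$ share no ray. Hence there is $k\ge1$, independent of $t$, such that for each $j$ the following three paths concatenate to a line: the negative ray of $M$ ending at $h^{-k}o$, the segment $[h^{-k}o,g_jh^ko]$, and the $g_j$-image of the positive ray of $M$ starting at $h^ko$. Put
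$$J_j=p_j[h^ko,h^{t_j-k}o]\subset M_j,\qquad I_j=p_jh^{t_j}[h^{-k}o,g_jh^ko].$$
For $t>2k$, the path $\cdots J_jI_jJ_{j+1}I_{j+1}\cdots$ does not backtrack. It is therefore a line $L$, and $w$ translates along it. We have $|J_j|=(t_j-2k)\tau$ and $|I_j|\le\kappa$, with $\kappa$ independent of $t$. Take $t$ so large that $(t-2k)\tau>2\kappa+2\beta$.

**Step 1.** *If $\alpha\in\mathrm{Aut}(T)$ preserves both $\mathcal M$ and $L$, then some $w^{i}\alpha$ fixes $L$ and every $M_j$ pointwise.*

The segment $S_j=L\cap M_j$ contains $J_j$, and at most $\beta$ edges of each of $J_{j\pm1}$. So the $M_j$ are distinct, both endpoints of $S_j$ advance strictly with $j$, and
$$|J_j|\le|S_j|\le|J_j|+2\kappa+2\beta .$$
In particular, $|S_i|=|S_j|$ only if $i\equiv j\pmod m$. Any other line of $\mathcal M$ contains at most $\beta$ edges of each $J_j$, so it shares at most $\kappa+2\beta$ edges with $L$.

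It follows that $\alpha$ permutes the $M_j$ by a map $j\mapsto\pm j+s$ that fixes every residue modulo $m$. Since $m\ge3$, the sign is $+$ and $m\mid s$. Thus $w^{-s/m}\alpha$ preserves every $S_j$, so it fixes $L$ pointwise. It preserves each $M_j$ and fixes two vertices of it, so it fixes $M_j$ pointwise.

**Step 2.** *$G_{(M)}=1$ and $G_L=\langle w\rangle$.*

Step 1 gives $G_{(L)}\le G_{(M_j)}=p_jG_{(M)}p_j^{-1}$. By the choice of $M$, equality holds for every $j$. So $G_{(M)}$ is normalized by every $p_j^{-1}p_{j+1}=h^{t_j}g_j$. It is also normalized by $h$, and hence by $G$. Lemma 2.1(a) gives $G_{(M)}=G_{(L)}=1$. Step 1 now gives $G_L=\langle w\rangle$.

**Step 3.** *For large $t$, every automorphism preserving $GL$ preserves $\mathcal M$.*

For a path $P$ of length $\beta+2$, let $\mu(P)$ be the number of lines of $GL$ containing $P$. This equals the number of cosets $\langle w\rangle g$ with $gP\subset L$.

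Suppose $P$ lies in a line of $\mathcal M$, which we may take to be $M=M_1$. At least $t-2k-\beta-2$ powers $h^i$ satisfy $h^iP\subset J_1$. They lie in distinct cosets, because no nontrivial power of $w$ maps an edge of $J_1$ into $J_1$. So $\mu(P)\ge t-2k-\beta-2$.

Suppose $P$ lies in no line of $\mathcal M$. If $gP\subset L$, then $gP$ meets some $I_j$. Changing the coset representative, we may assume $1\le j\le m$. The number of such subpaths of $L$ is bounded independently of $t$. Vertex stabilizers have bounded order, so $\mu(P)$ is bounded independently of $t$ and $P$.

Hence, for large $t$, an automorphism $\alpha$ preserving $GL$ preserves the set of paths of length $\beta+2$ lying in lines of $\mathcal M$. Let $M'\in\mathcal M$. Each subpath of $\alpha M'$ of length $\beta+2$ lies in a line of $\mathcal M$. Consecutive subpaths share $\beta+1$ edges, so they lie in the same line. Therefore $\alpha M'\in\mathcal M$.

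**Step 4.** Let $A$ be the stabilizer of $GL$ in $\mathrm{Aut}(T)$. Steps 1 and 3 give $A=GA_{(L)}$ and $A_{(L)}\le A_{(M_j)}$. Write an element of $A_{(M_j)}$ as $g\alpha$ with $g\in G$ and $\alpha\in A_{(L)}$. Then $g\in G_{(M_j)}=1$. Thus
$$A_{(L)}=A_{(M_j)}=p_jA_{(M)}p_j^{-1}\quad\text{for all }j.$$
As in Step 2, this group is normalized by $G$, so it is trivial. Hence $A=G$.

Finally, construct $u$ and $L'$ in the same way with a larger $t$. The translation lengths of $u$ and $w$ differ, so $L'\notin GL$. The first edge of $J_1$ is common to both constructions, which gives (b). ∎

## 4. Turning lines into shortest cycles

Let $\mathcal L$ be a nonempty finite union of $G$-orbits of axes, with constants $D,\beta$. Call a finite-index subgroup $F\trianglelefteq G$ *clean* (for $\mathcal L$) if:

* every nontrivial element of $F$ moves every vertex a distance at least 3;
* for all $f\in F$ and $M\in\mathcal L$, either $fM=M$ or $fM\cap M=\emptyset$.

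Then $\Gamma_F=F\backslash T$ is a finite simple graph, and each line of $\mathcal L$ maps onto a cycle. We call these the *$\mathcal L$-cycles*. The components of their preimages in $T$ are exactly the lines of $\mathcal L$. Each edge of $\Gamma_F$ lies on at most $D$ of these cycles. A finite-index normal subgroup of $G$ contained in a clean subgroup is clean.

**Lemma 4.1.** *Every finite-index subgroup of $G$ contains clean subgroups $F$ for which $\Gamma_F$ has arbitrarily large girth.*

*Proof.* Only finitely many conjugacy classes of elements move some vertex less than a given distance. By (F2) we may choose $F$ to avoid the nontrivial ones.

Let $(M_i,g_iM_i)$ represent the finitely many orbits of pairs of distinct intersecting lines of $\mathcal L$ that lie in a common orbit. By (F2) we may also require $g_i\notin FG_{M_i}$ for all $i$. This gives the second condition. ∎

A closed walk is *even* if it traverses every edge an even number of times. Let $F^2$ be the subgroup generated by the squares in $F$. A closed walk in $\Gamma_F$ lifts to a closed walk in $\Gamma_{F^2}$ exactly when it is even.

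A *doubling* of a clean $F$ is a finite-index $F'\trianglelefteq G$ with $F'\le F^2$ such that every $\mathcal L$-cycle of $\Gamma_{F'}$ covers its image in $\Gamma_F$ exactly twice. For example, $F^2$ is a doubling.

**Lemma 4.2.** *(a) If $F'$ is a doubling of $F$, then two distinct $\mathcal L$-cycles of $\Gamma_{F'}$ are disjoint or meet in a path with at most $\beta$ edges.*

*(b) If $F_{i+1}$ is a doubling of $F_i$ for all $i\ge0$, then $\operatorname{diam}(\Gamma_{F_i})/2^i\to\infty$.*

*Proof.* (a) Suppose the two cycles meet. Their images $c_1,c_2$ in $\Gamma_F$ are then distinct. Let $x\ne y$ be common vertices, and let $P_i$ be a shortest arc from $x$ to $y$ on the $i$th cycle. The image of $P_i$ goes at most once round $c_i$.

The image of the closed walk $P_1P_2^{-1}$ is even, so the images of $P_1$ and $P_2$ have the same edge set. Since $c_1\ne c_2$, they are the same proper arc. Unique path lifting gives $P_1=P_2$. So the intersection is a path. It lifts to a common segment of two distinct lines of $\mathcal L$, and therefore has at most $\beta$ edges.

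(b) Let $r_i\ge2$ be the rank of the free group $F_i$. Since $|F_i:F_{i+1}|\ge4$, Schreier's formula gives $r_i-1\ge4^i$. Fix a spanning tree of $\Gamma_{F_i}$ and a closed walk traversing each of the $r_i$ remaining edges exactly once. Lift it to $\Gamma_{F_{i+1}}$. Any path between the ends of the lift projects to a walk traversing each of these $r_i$ edges an odd number of times. So $\operatorname{diam}(\Gamma_{F_{i+1}})\ge r_i$. ∎

**Proposition 4.3.** *Suppose $\mathcal L$ is a single orbit. Every finite-index subgroup of $G$ contains a clean subgroup $F^*$ such that the shortest cycles of $\Gamma_{F^*}$ are exactly its $\mathcal L$-cycles. The ratio of the diameter of $\Gamma_{F^*}$ to its girth can be made arbitrarily large.*

*Proof.* Inside the given subgroup choose $F_0$ which is a doubling of a clean subgroup and for which $\Gamma_{F_0}$ has girth greater than $D^2\beta$. We define successive doublings $F_i$. Write $\Gamma_i=\Gamma_{F_i}$. Let $\rho_i>D^2\beta$ be its girth and $\ell_i=2^i\ell_0$ the common length of its $\mathcal L$-cycles. Call two distinct edges of $\Gamma_i$ *separated* if no $\mathcal L$-cycle contains both.

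*Claim 1. Every cycle $c$ of $\Gamma_i$ that is not an $\mathcal L$-cycle contains a separated pair.*

Suppose not. Then the $\mathcal L$-cycles through any one edge of $c$ cover $c$. So some $\mathcal L$-cycle $c_0$ contains more than $D\beta$ edges of $c$. Take an edge of $c$ outside $c_0$. The at most $D$ $\mathcal L$-cycles through it cover $c$, and each contains at most $\beta$ edges of $c_0$ by Lemma 4.2(a). This is a contradiction.

For each ordered separated pair, label its two edges by the generators $s,s'$ of
$$D_8=\langle s,s'\mid s^2,\ s'^2,\ (ss')^4\rangle,$$
and label all other edges by 1. Multiplying labels along closed walks defines a homomorphism $F_i\cong\pi_1(\Gamma_i)\to D_8$. Its kernel does not depend on the base vertex in $T$.

Let $F_{i+1}$ be the intersection of $F_i^2$ with all these kernels. It is normal in $G$, since $G$ permutes the separated pairs. An $\mathcal L$-cycle contains at most one edge of each pair, so going round it twice gives the trivial label. Thus $F_{i+1}$ is a doubling.

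*Claim 2. Every cycle of $\Gamma_{i+1}$ that is not an $\mathcal L$-cycle has length at least $3\rho_i$.*

Such a cycle projects to an even, cyclically non-backtracking closed walk $\gamma$ in $\Gamma_i$, with trivial label for every separated pair.

If the support of $\gamma$ is a cycle $c$, then $c$ is not an $\mathcal L$-cycle, and $\gamma$ goes round it $j$ times for some $j\ge1$. A separated pair on $c$ gives $(ss')^j=1$, so $j\ge4$.

Otherwise the support contains distinct cycles $c_1,c_2$. The symmetric difference of their edge sets contains a cycle, so
$$|c_1\cup c_2|=\tfrac12\big(|c_1|+|c_2|+|c_1\triangle c_2|\big)\ge\tfrac32\rho_i .$$
Each of these edges is traversed at least twice. This proves the claim.

If $3\rho_i\le\ell_{i+1}$ for all $i$, then Claim 2 gives $\rho_i\ge3^i\rho_0$. This contradicts $\rho_i\le2^i\ell_0$ for large $i$. So $3\rho_i>\ell_{i+1}$ for some $i$. The shortest cycles of $\Gamma_{i+1}$ are then exactly the $\mathcal L$-cycles. Moreover $\rho_{i+1}=\ell_{i+1}$, so the inequality persists for all larger $i$. Lemma 4.2(b) gives the last assertion. ∎

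## 5. Gluing finite $G$-sets

Fix $w,u,L,L'$ as in Proposition 3.1. Let $e=(v_0,v_1)$ be an edge as in part (b), directed in the sense of translation. Let $C$ be its stabilizer in $G$.

### Twisting

Let $X$ be a finite $G$-set, and let $\sigma$ be a permutation of $X$ commuting with $C$. Define a graph $\mathcal F_\sigma$ on $X\times V(T)$ as follows. For each $x\in X$:

* if $\{v,v'\}$ is an edge outside the orbit $Ge$, join $(x,v)$ to $(x,v')$;
* for each edge $ge$ with $g\in G$, join $(x,gv_0)$ to $(xg\sigma g^{-1},gv_1)$.

This is well defined because $\sigma$ commutes with $C$. The group $G$ acts on $\mathcal F_\sigma$ by $g(x,v)=(xg^{-1},gv)$.

The projection $\mathcal F_\sigma\to T$ is a covering, so each component maps isomorphically onto $T$. Identify $x$ with the component of $(x,v_0)$, and let $x*g$ correspond to the image of this component under $g^{-1}$. This defines a new $G$-set $X^\sigma$ on the set $X$.

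Suppose $[v_0,gv_0]$ crosses the translates $h_1e,\dots,h_ke$ of $e$, in this order, in directions $\varepsilon_1,\dots,\varepsilon_k\in\{\pm1\}$. Lifting this path gives
$$x*g=x\,(h_1\sigma^{\varepsilon_1}h_1^{-1})\cdots(h_k\sigma^{\varepsilon_k}h_k^{-1})\,g. \tag{1}$$

The *graph of $X^\sigma$* is $G\backslash\mathcal F_\sigma$. It is connected exactly when $X^\sigma$ is transitive. Its edges over $Ge$ are indexed by the orbits $xC$. The edge indexed by $xC$ joins the class of $(x,v_0)$ to the class of $(x\sigma,v_1)$. Nothing else in this graph depends on $\sigma$. For $X=K\backslash G$ and $\sigma=1$, the graph is $K\backslash T$, and $KgC$ indexes the image of $ge$.

A *port* is a point of $X$ with trivial stabilizer in $C$. To *join* ports $x_1,\dots,x_r$ lying in distinct $C$-orbits is to set $(x_ic)\sigma=x_{i+1}c$ for all $c\in C$, with indices modulo $r$.

### Cycles after twisting

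Let $g\in\{w,u\}$. Then $[v_0,gv_0]$ is a period of the axis of $g$ beginning with $e$. So in (1) we take $h_1=1$, and we put $h_{k+1}=g$. Define permutations of $X\times\{1,\dots,k\}$ by
$$(x,j)S=(x\sigma^{\varepsilon_j},j),\qquad (x,j)U=(xh_j^{-1}h_{j+1},\,j+1),$$
reading the second coordinate modulo $k$. On $X\times\{1\}$, the permutation $U^k$ is the action of $g$ on $X$, and $(SU)^k$ is the action of $g$ on $X^\sigma$.

Call the cycles of $U$ *tracks* (of $g$), and the orbits of $\langle S,U\rangle$ *clusters*. The *weight* of a track or cluster is its size divided by $k$. The track through $(x,1)$ consists of the points $(xg^ih_j,j)$. Its weight is the length of the $g$-cycle of $x$ in $X$. A track *visits* a port $y$ at each of its points with first coordinate in $yC$.

The *incidence graph* of a cluster has a vertex for each of its tracks and for each of its nontrivial $S$-cycles. It has one edge for each point common to a track and such an $S$-cycle.

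**Lemma 5.1.** *Each cycle of $g$ on $X^\sigma$ lies in a cluster, and its length is at most the weight of that cluster. A cluster whose incidence graph is a tree gives a single cycle, of length equal to its weight.*

*Proof.* Each cycle of $SU$ lies in an orbit of $\langle S,U\rangle$, which gives the first statement. For the second, multiply $U$ by the cycles of $S$ in the cluster one at a time. The tree condition ensures that the points of each new $S$-cycle lie in distinct cycles of the current product. Multiplication merges these cycles into one. ∎

**Lemma 5.2.** *Let $F$ be clean for $GL\cup GL'$, and let $K\le F$ have finite index. Let $g\in\{w,u\}$ have axis $M$. In $K\backslash G$, the track through $(Kx,1)$ visits the port $Ky$ exactly once if the image of $ye$ in $K\backslash T$ lies on the image of $xM$. Otherwise it does not visit $Ky$.*

*Proof.* The edges of $xM$ in $Ge$ are the $xg^ih_je$. The point $(Kxg^ih_j,j)$ is a visit exactly when $xg^ih_je\in Kye$.

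Suppose $f\in K$ maps $xg^ih_je$ to $xg^{i'}h_{j'}e$. By cleanness, $f$ stabilizes $xM$, so $f\in x\langle g\rangle x^{-1}$. Hence $j=j'$ and $fxg^i=xg^{i'}$. So the two corresponding points of the track coincide. ∎

## 6. Proof of Theorem B

### 6.1. The tiles

Choose a subgroup of $G_0$ that is clean for $\mathcal L=GL\cup GL'$ and gives girth at least $\rho$. Double it many times to obtain $F$. Put $\Gamma=\Gamma_F$ and $q=|G:F|$. Let $a$ and $a'$ be the orders of $w$ and $u$ modulo $F$. Let $c'$ be the image of $L'$ in $\Gamma$.

After enough doublings there are $y_1=1$, $y_2\in\langle u\rangle$ and $y_3\in G$ such that the images $e_j$ of $y_je$ in $\Gamma$ are distinct and satisfy:

> **(P)** The cycle $c'$ contains $e_1$ and $e_2$ but not $e_3$. Every other $\mathcal L$-cycle contains at most one of $e_1,e_2,e_3$.

Indeed, choose $e_2$ so that both arcs of $c'$ between $e_1$ and $e_2$ are longer than $\beta$, and apply Lemma 4.2(a). Then use Lemma 4.2(b) to choose $e_3$ whose distance from $e_1$ and $e_2$ exceeds the length of every $\mathcal L$-cycle.

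Each $e_j$ lies on the image of $y_jL$, which avoids the other two edges. Hence
$$\Gamma-\{e_1,e_2,e_3\}\text{ is connected.}\tag{2}$$
Cleanness and $G_{L'}=\langle u\rangle$ give
$$g\in\langle u\rangle F\ \text{ and }\ gL'\cap L'\ne\emptyset\quad\Longrightarrow\quad g\in\langle u\rangle.\tag{3}$$

We use four transitive $G$-sets, called *tiles*.

**The tile $B=F\backslash G$.** Its ports 1, 2, 3 are the points $x_j=Fy_j$. Its $w$-tracks have weight $a$ and its $u$-tracks have weight $a'$. These tracks correspond bijectively to the $\mathcal L$-cycles of $\Gamma$. By (P) and Lemma 5.2, one $u$-track visits ports 1 and 2, at $(x_1,1)$ and $(x_2,1)$, and makes no other visit to the three ports. Every other track makes at most one visit to them in total.

**The tile $W=\langle u\rangle F\backslash G$.** Let $x_W$ be the trivial coset. By (3), $C\cap\langle u\rangle F=1$, so $x_W$ is a port. The $u$-track through $(x_W,1)$ has weight 1. It visits $x_W$ only at $(x_W,1)$. Indeed, if $h_je\in\langle u\rangle Fe$, then $h_je\in\langle u\rangle e$ by (3), so $j=1$.

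**The tile $Z=CF\backslash G$.** The point $z=CF$ is fixed by $C$. The graph of $Z$ is $C\backslash\Gamma$, and the edge indexed by $z$ has preimage $\{e_1\}$ in $\Gamma$. By (2), deleting that edge leaves the graph of $Z$ connected.

The point $x_Z=CFy_2$ differs from $z$, and we check that it is a port. If $c\in C$ fixes $x_Z$, then $g=y_2cy_2^{-1}$ fixes both $e_1$ and $e_2$. By (P) it preserves $c'$, so $g\in\langle u\rangle F$. Then $c\in C\cap\langle u\rangle F=1$.

**The tile $Y$.** Put $\Lambda=(4q)!$. Apply Proposition 4.3 to the orbit $GL$ to obtain $F^*\le F^\Lambda[F,F]$. Let $\Gamma^*=\Gamma_{F^*}$ have girth $\ell\ge\rho$, and let $b$ be the order of $w$ modulo $F^*$. Thus $w^b$ has translation length $\ell$. The element $w^a$ goes once round a cycle of $\Gamma$, so it has order $\Lambda$ in $H_1(\Gamma;\mathbb Z/\Lambda)$. Hence $a\Lambda$ divides $b$.

Taking the ratio of diameter to girth large enough, choose edges $f_0,f_1,\dots,f_s$ of $\Gamma^*$ such that:

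* they are at pairwise distance greater than $2\ell$;
* $f_0$ is the image of a translate $y_0e$;
* $f_1,\dots,f_s$ represent all the $G$-orbits of edges.

For $g\in F^*$, count modulo 2 the total number of traversals of $f_1,\dots,f_s$ by the image of $[v,gv]$. This is a homomorphism $F^*\to\mathbb Z/2$, independent of the vertex $v$. Let $K$ be its kernel. Put $Y=K\backslash G$, with port $x_Y=Ky_0$.

Every $w$-track of $Y$ has weight $b$ or $2b$. A $w$-track that visits $x_Y$ does so once, by Lemma 5.2. It has weight $b$, because a cycle of length $\ell$ through $f_0$ avoids $f_1,\dots,f_s$.

### 6.2. Assembly

Put $r=b/a$. There are infinitely many primes congruent to 1 modulo $a'$. Choose one,
$$p=1+ma',\qquad\text{with } m\ge2q+9\ \text{ and }\ p>|Y|+(r+4)q .$$
Let $d\ge1$ satisfy $d\equiv m\pmod 2$, and let $1\le t\le2q$. The $G$-set $X$ is the disjoint union of the pieces below, and $\sigma$ is defined along with them.

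1. **The spine** consists of a copy of $W$ and copies $B_1,\dots,B_m$ of $B$. Join $x_W$ to port 1 of $B_1$. Join $B_i$ to $B_{i+1}$ by their ports 2 if $i$ is odd, and by their ports 1 if $i$ is even.
2. **The tail** consists of copies $B'_1,\dots,B'_d$ of $B$. Join $B'_i$ to $B'_{i+1}$ by their ports 1 if $i$ is odd, and by their ports 3 if $i$ is even. Its *attaching port* is port 3 of $B'_1$.
3. **Two wheels** each consist of a copy of $Y$ and $r$ copies of $B$. In each wheel, put $x_Y$ and the $r$ ports 1 into a single join. Its attaching port is port 3 of one of its copies of $B$.
4. Take a second copy of $W$ and copies $Z_1,\dots,Z_{2q+4}$ of $Z$. Their attaching ports are $x_W$ and $x_Z$.
5. Join the $2q+8$ attaching ports to the ports 3 of $B_1,\dots,B_{2q+8}$, one to each. Port 3 of $B_m$ stays unused.
6. Add $t$ one-point $G$-sets. Let $\sigma$ transpose the $i$th of these points with $z\in Z_i$.
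7. If this is needed to make $\sigma$ even, let $\sigma$ also transpose the points $z$ of $Z_{2q+1}$ and $Z_{2q+2}$.

All other points are fixed by $\sigma$. Then $\sigma$ commutes with $C$.

We have $|X|=n_0+dq+t$, where $n_0$ does not depend on $d$ or $t$. So **$n=|X|$ takes every sufficiently large value**.

Each of the four tiles occurs an even number of times, so $G$ acts on $X$ by even permutations. Since $\sigma$ is even, (1) shows that **$G$ acts on $X^\sigma$ by even permutations**.

**The action on $X^\sigma$ is transitive.** We check that its graph is connected. By (2), the graph of each copy of $B$ stays connected when its port edges are deleted. The joins connect all these copies to each other.

For a copy of $W$ or $Y$, delete its port edge. Every vertex remains connected to an end of that edge, and the join connects both ends to copies of $B$. The same argument applies to a copy of $Z$, after first deleting the edge indexed by $z$. Finally, it applies to each one-point set, since both ends of its edge over $Ge$ are connected to a copy of $Z$.

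### 6.3. The cycles of $w$ and $u$

**Lemma 6.1.** *The element $w^{2b}$ acts trivially on $X^\sigma$. Some power of $u$ acts as a $p$-cycle whose support contains the point $x_1$ of each of $B_1,\dots,B_m$.*

*Proof.* Call the $u$-tracks through $(x_1,1)$ in $B_1,\dots,B_m$ *special*. Together with the $u$-track through $(x_W,1)$ in the spine, they form a cluster whose incidence graph is a path. By Lemma 5.1 it gives one cycle of $u$, of length $1+ma'=p$.

Port 2 is used only in the spine. So every non-special track in a copy of $B$ contains at most one point moved by $S$. A cluster without special tracks therefore cannot pass through a copy of $B$ from one join to another. Such a cluster is of one of three kinds.

* It lies in at most two copies of $B$.
* It lies in a copy of $W$ or $Z$, or in a pair linked in item 6 or 7, together with the one or two adjacent copies of $B$.
* It lies in a wheel and contains a track of $Y$.

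Clusters of the first two kinds have weight at most $4q$. Those of the third kind have weight at most $|Y|+rq$. So all other cycles of $u$ are shorter than $p$, and $u^{(p-1)!}$ acts as the required $p$-cycle.

For $w$, cycle lengths at most $4q$ divide $\Lambda$, and hence divide $b$. A $w$-track of $Y$ that does not visit $x_Y$ is a cluster by itself, of weight $b$ or $2b$. A $w$-track that visits $x_Y$ has weight $b$, and one $S$-cycle joins it to $r$ tracks of weight $a$. The incidence graph of this cluster is a star, so it gives one cycle of length $b+ra=2b$. ∎

### 6.4. The image is alternating

**Lemma 6.2.** *The action on $X^\sigma$ is primitive.*

*Proof.* Let $\pi\colon X^\sigma\to\bar X$ be the map onto a system of blocks of size at least 2. We show that $|\bar X|=1$.

A $p$-cycle that moved a block would move at least $2p$ points. So the $p$-cycle of Lemma 6.1 preserves each block, and its support lies in one block. In particular, $\pi$ takes the same value on the points $x_1$ of $B_1,\dots,B_m$.

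Extend $(x,v_0)\mapsto\pi(x)$ to a function $\phi\colon X\times V(T)\to\bar X$ that is constant on the components of $\mathcal F_\sigma$. It satisfies
$$\phi\big(g^{-1}(x,v)\big)=\phi(x,v)\,g. \tag{4}$$

The restrictions of $\phi$ to $B_1,\dots,B_m$ are $m$ functions on $B\times V(T)$. By (4), the set where they all agree is $G$-invariant. It is therefore the preimage of a set of vertices of $\Gamma$. This set is nonempty, since the functions agree at $(x_1,v_0)$. It is closed under adjacency in $\Gamma-\{e_1,e_2,e_3\}$, since those edges are unchanged in every copy. By (2), the $m$ functions coincide.

Port 3 of $B_m$ is unused, so $\phi(x_3,v_0)=\phi(x_3,v_1)$ in $B_m$. The same therefore holds in every $B_i$. For any copy of $Z$ and the $B_i$ to which it is joined, we obtain
$$\phi(x_Z,v_0)=\phi(x_3,v_1)=\phi(x_3,v_0)=\phi(x_Z,v_1).$$

Let $\sigma'$ be obtained from $\sigma$ by undoing all the joins at the ports $x_Z$. By the last display and (4), $\phi$ is also constant on the components of $\mathcal F_{\sigma'}$. Hence $\pi$ is also a $G$-map $X^{\sigma'}\to\bar X$.

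In $X^{\sigma'}$ the subset $Z_{2q+4}$ is invariant. So is the union of $Z_1$ with the first one-point set. Since $\bar X$ is transitive, $|\bar X|$ divides both $|Z|$ and $|Z|+1$. Hence $|\bar X|=1$. ∎

For $n\ge p+3$, (F4) and the parity statement in §6.2 show that $G$ induces exactly $\mathrm{Alt}(n)$ on $X^\sigma$. Let $N$ be the intersection of the kernel of this action with $G_0$. The image of $G_0$ is a normal subgroup of $\mathrm{Alt}(n)$ of index at most $|G:G_0|$. For large $n$ it is therefore all of $\mathrm{Alt}(n)$. This proves (ii).

### 6.5. The normalizer

**Lemma 6.3.** *Every nontrivial element of $N$ moves every vertex a distance at least $2\ell$. The axes of the elements of $N$ with translation length $2\ell$ are exactly the lines of $GL$.*

*Proof.* We first show:

> **(Q)** If $g\in N$ and the image of $[v,gv]$ in $\Gamma^*$ avoids $f_0$, then $g\in K$.

Let $x$ be the trivial coset in a copy of $Y$. By the hypothesis, $\{x\}\times[v,gv]$ is a path in $\mathcal F_\sigma$. Since $g$ preserves every component of $\mathcal F_\sigma$, the vertices $(x,gv)$ and $g(x,v)=(xg^{-1},gv)$ lie in the same component. They lie over the same vertex of $T$, so they are equal. Thus $g\in K$.

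Now let $1\neq g\in N$. Let $v$ be a vertex of minimal displacement, and suppose that this displacement is at most $2\ell$. We may replace $(g,v)$ by $(ygy^{-1},yv)$ for any $y\in G$.

First arrange that $v$ maps to an end of one of $f_1,\dots,f_s$. Then (Q) gives $g\in F^*$. So $g$ is hyperbolic, and $[v,gv]$ maps to a cyclically non-backtracking closed walk $\gamma$ in $\Gamma^*$ of length at most $2\ell$.

Take any edge of $\gamma$, and conjugate so that it becomes some $f_i$ with $i\ge1$. The walk then meets no other $f_j$. By (Q) and the definition of $K$, it traverses $f_i$ an even number of times. Hence $\gamma$ is even.

The support of $\gamma$ therefore has at most $\ell$ edges. It contains a cycle, and $\Gamma^*$ has girth $\ell$. So the support is a shortest cycle, and $\gamma$ has length exactly $2\ell$. By the choice of $F^*$, the axis of $g$ belongs to $GL$.

Conversely, $w^{2b}\in N$ by Lemma 6.1 and because $w^{2b}\in F\le G_0$. Its conjugates have translation length $2\ell$, and their axes exhaust $GL$. ∎

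Lemma 6.3 proves (i). An automorphism of $T$ that normalizes $N$ permutes the elements of $N$ of translation length $2\ell$. It therefore preserves $GL$, and lies in $G$ by Proposition 3.1(c). This proves (iii). The last assertion of Theorem B follows from (F3). ∎

**Remark 6.4.** Suppose that $G=G_0$ and that $G$ is transitive on the vertices and edges of $T$, without inversions. Use item 7 to make $\sigma$ odd instead. By (1), an element taking $v_0$ to $v_1$ then acts as an odd permutation. The other arguments are unchanged. So (i) and (iii) hold with $G/N\cong\mathrm{Sym}(n)$.

## 7. The applications

**Proof of Theorem A.** Clearly (c) implies (a).

Assume (a). Let $A$ be the automorphism group and $H=A_v$. One orbit of $A$ on arcs defines an invariant orientation. The group $H$ is transitive on the $k$ in-neighbours of $v$ and on its $k$ out-neighbours. Choose $x\in A$ taking $v$ to an out-neighbour. Put
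$$K=H\cap x^{-1}Hx,\qquad K'=xKx^{-1},\qquad \varphi(y)=xyx^{-1}.$$
Both subgroups have index $k$ in $H$. Connectedness gives $A=\langle H,x\rangle$. So a subgroup $R$ as in (b) is normal in $A$. It fixes a vertex, and is therefore trivial. This proves (b).

Assume (b). The HNN extension
$$G=\langle H,x\mid xyx^{-1}=\varphi(y)\ \ (y\in K)\rangle$$
acts on its $2k$-regular Bass–Serre tree $T$. The action is transitive on vertices and edges, preserves an orientation, and has vertex stabilizer $H$. Its kernel lies in $K$, is normal in $H$ and is $\varphi$-invariant, so it is trivial.

Apply Theorem B with $G_0=G$, or Remark 6.4. The full automorphism group of $N\backslash T$ is $G/N$, which is $\mathrm{Alt}(n)$ or $\mathrm{Sym}(n)$ respectively. It is transitive on vertices and edges and preserves the induced orientation. Its vertex stabilizer is $HN/N\cong H$. This proves (c).

For $k=|H|$, condition (b) holds with $K=K'=1$. For concentric $H$, take $\varphi(a_i)=a_{i+1}$. Suppose that $\varphi(R)=R\le\langle a_1,\dots,a_j\rangle$ with $1\le j<m$. Comparing orders gives
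$$R\le\langle a_1,\dots,a_j\rangle\cap\langle a_2,\dots,a_{j+1}\rangle=\langle a_2,\dots,a_j\rangle .$$
So $R=\varphi^{-1}(R)\le\langle a_1,\dots,a_{j-1}\rangle$. By induction $R=1$, and (b) holds with $k=2$. ∎

**Proof of Corollary C.** Let $\hat T$ be the universal cover of $\Gamma$, with deck group $G_0$. Let $G$ be the lift of $A$ to $\hat T$, and let $T$ be the union of the lines of $\hat T$. Then $T$ covers the graph obtained from $\Gamma$ by repeatedly deleting leaves. Since the Betti number is at least 2, $T$ satisfies the hypotheses of Theorem B.

The rooted trees hanging from $T$ are copies of the pendant rooted trees of $\Gamma$. These have no nontrivial automorphisms, because $\mathrm{Aut}(\Gamma)$ is faithful on homology. So restriction $\mathrm{Aut}(\hat T)\to\mathrm{Aut}(T)$ is injective.

Apply Theorem B to $T$, $G$ and $G_0$. By injectivity, the normalizer of $N$ in $\mathrm{Aut}(\hat T)$ is also $G$. Hence $\tilde\Gamma=N\backslash\hat T$ has covering group $G_0/N\cong\mathrm{Alt}(n)$ over $\Gamma$. Its full automorphism group is $G/N\cong A\times\mathrm{Alt}(n)$, which is the lift of $A$. ∎

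**Proof of Corollary D.** Apply Theorem B, with $G_0=G$, to the image $G$ of $P$ in the automorphism group of its Bass–Serre tree. The kernel of $P\to G$ is the largest subgroup of $P_0$ that is normal in both factors. When it is trivial, $N\backslash T$ is the required graph. ∎
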